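\documentclass[12pt, twoside, letterpaper]{amsart}
\usepackage{amsmath, amssymb, hyperref, geometry}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Assumption}[Theorem]{Assumption}
\newtheorem{Example}[Theorem]{Example}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\UU}{\mathbb U}
\newcommand{\LL}{\mathbb L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cW}{\mathcal W}
\newcommand{\cY}{\mathcal Y}
\newcommand{\hc}{\widehat c}
\newcommand{\hC}{\widehat C}
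\newcommand{\hW}{\widehat W}
\newcommand{\hY}{\widehat Y}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title[Labor income that cannot be superreplicated]
{Optimal investment and consumption with labor income that cannot be superreplicated}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study an agent who receives labor income, trades in an incomplete semimartingale
market, and faces a borrowing constraint. We show that the duality theorem of
Mostovyi and S\^irbu remains true without superreplicability of the income, without
martingale measures, and on an infinite horizon, under a finiteness condition that is
necessary and sufficient. For an arbitrary stochastic clock, we obtain necessary and
sufficient conditions for optimality. If prices are continuous, optimal marginal
utility is the product of a local martingale deflator and a decreasing process that
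moves only when wealth is at its lowest admissible level. This is false with jumps,
and we prove a substitute that holds in general. We also show that subgradients in
$\LL^1$ exist for every clock when the income is nonnegative and borrowing is
prohibited, but may fail to exist for liabilities.
\end{abstract}
\maketitle

\section{Introduction}

An agent who may not borrow against future wages faces a separate budget constraint
at every stopping time. In complete Brownian markets, He and Pag\`es \cite{HP} and
El Karoui and Jeanblanc-Picqu\'e \cite{EJ} showed that all these constraints are
captured by one multiplier. Optimal marginal utility equals $yZD$, where $Z$ is the
state price density and $D$ decreases only when wealth is zero.

The general theory for incomplete semimartingale markets is due to Mostovyi and
S\^irbu \cite{MS}. They parametrize the income by a bounded function $q$ of time, in
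the spirit of \cite{HK}, and prove existence, uniqueness, and biconjugacy
\cite[Theorem 3.1]{MS}. They assume a finite horizon, an equivalent martingale
measure, and that the income can be \emph{superreplicated}. The last condition is
restrictive. It excludes a geometric Brownian income that is imperfectly correlated
with a Black--Scholes stock, the model of \cite{DFSZ}, since martingale measures can
give such an income any drift. For subdifferentiability and complementary slackness
\cite[Theorems 4.3 and 6.1]{MS}, they also assume that the clock has a density,
bounded away from $0$ and $\infty$, with respect to a deterministic clock. Their
factor $Z$ is an optional strong supermartingale, so it may itself contain a
decreasing part.

Other work covers parts of this picture. Without income, martingale measures were
replaced by the condition of no unbounded profit with bounded risk (NUPBR) in
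\cite{CCFM}. Davey, Monoyios, and Zheng \cite{DMZ} work under NUPBR with a bounded
income that ends at an independent exponential time, and they assume a financing
condition. R\'asonyi \cite{Ras} proves existence for certain unhedgeable terminal
endowments and utilities on the real line. The local martingale property of the dual
minimizer is known for continuous prices without income \cite{LZ}, and in Brownian
settings with bounded endowments \cite{KZ, GLY}. The recent analysis of the
no-borrowing constraint in \cite{FS} concerns a complete factor model.

Our contributions are the following.
\begin{itemize}
\item Theorem \ref{mainTheorem} contains \cite[Theorem 3.1]{MS} and removes
superreplicability. If borrowing is prohibited at all times and the clock is
continuous, the only conditions on the market and the income are NUPBR and a
finiteness condition on the value function, which is also necessary. If borrowing is
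allowed for a while, integrability of the income under \emph{one} martingale measure
can take the place of superreplicability. The horizon may be infinite and $q$ may be
random.
\item For nonnegative income and no borrowing, subdifferentiability holds for every
clock (Theorem \ref{subdiff}). For liabilities, the condition on the clock in
\cite[Theorem 4.3]{MS} cannot be dropped (Example \ref{exLiab}). Corollary \ref{C1}
gives continuous Fr\'echet differentiability at positive incomes that do not jump
together with prices.
\item Theorem \ref{KKT} gives conditions that are necessary \emph{and sufficient} for
optimality, for every clock.
\item For continuous prices, Theorem \ref{slack} gives the formula $yZD$ with a
\emph{local martingale} deflator $Z$, in any filtration. With jumps this formula is
false, and the theorem locates the whole decreasing part of marginal utility.
\end{itemize}
Theorem \ref{slack} differs in form from \cite[Theorem 6.1]{MS}. We do not study
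approximation by martingale densities, and we measure wealth from its lowest
admissible level. That level is zero for nonnegative income and no borrowing.

Without superreplicability, the usual description of admissible consumption by
martingale measures is not available. We instead construct a price at which the
income could be traded without creating unbounded profits, and then use the
constrained optional decomposition of \cite{FK}. The optimality conditions come from a
finitely additive multiplier for the wealth constraint. Finitely additive dual
variables, and supermartingales built from their regular parts, go back to
\cite{CSW, KZ}. Superhedging strategies are used to analyze their singular parts in
\cite{LSZ}.

{\bf Organization of the paper}. Section \ref{secModel} describes the model.
Section \ref{secMain} contains the duality theorem, and Section \ref{secSub} treats
subdifferentiability. The optimality conditions are derived in Section
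\ref{secStructure}, and complementary slackness in Section \ref{secSlack}.

\section{Model}\label{secModel}

The stochastic basis $(\Omega,\cF,(\cF_t)_{t\ge0},\PP)$ satisfies the usual
conditions, and $\cF_0$ is trivial. Discounted stock prices form a $d$-dimensional
semimartingale $S$. A finite horizon $T$ is covered by freezing all data after $T$.
A dot denotes a stochastic or a Stieltjes integral. An \emph{increasing process} is
adapted, c\`adl\`ag, nondecreasing, finite-valued, and starts at $0$. We set
\[
\cW:=\{x+H\cdot S-C:\ x\in\R,\ H\text{ is $S$-integrable},\ C\text{ is increasing}\}.
\]
The stochastic clock is an increasing process $\kappa$ with
\begin{equation}\tag{finClock}\label{finClock}
0<\E[\kappa_\infty]<\infty .
\end{equation}
Let $m$ be the measure $d\kappa\times\PP$ on the optional $\sigma$-field, and let
$\ip fg:=\int fg\,dm$. The income rate is an optional process $e$ such that
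$I:=|e|\cdot\kappa$ is finite-valued. We fix any sub-$\sigma$-field $\cG$ of the
optional $\sigma$-field and write $\LL^p$ for $\LL^p(\cG,m)$. The setting of \cite{MS}
corresponds to the deterministic Borel sets.

For $z=(x,q)\in\R\times\LL^\infty$, let $\|z\|:=|x|\vee\|q\|_\infty$. A strategy $H$
and an optional consumption rate $c\geq0$ generate the wealth
\[
V=x+H\cdot S+(qe-c)\cdot\kappa .
\]
Borrowing is prohibited from a finite stopping time $\theta_0$ on. Before $\theta_0$
it is limited to multiples of a credit line $N$, which has to exclude doubling
strategies.

\begin{Assumption}\label{credit}
$N$ is adapted, c\`adl\`ag, constant after $\theta_0$, and $N\ge I$ on
$[0,\theta_0]$. If $P\in\cW$ satisfies $P_{\theta_0}\ge -I_{\theta_0}$, and $P\ge-aN$
on $[0,\theta_0]$ for some constant $a$, then $P\ge-N$ on $[0,\theta_0]$.
\end{Assumption}

For $\theta_0=0$ we take $N=0$, and the assumption is void. We write $c\in\cA(z)$ if,
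for some $H$ and some constant $a\geq0$,
\[
V\ge-aN\ \text{ on }[0,\theta_0)\qquad\text{and}\qquad V\ge0\ \text{ on }[\theta_0,\infty).
\]
By Assumption \ref{credit}, for any $k>\|q\|_\infty$ this is equivalent to
\begin{equation}\label{floor}
x+H\cdot S-c\cdot\kappa\ \ge\ L^q:=-kN1_{[0,\theta_0)}-\big((qe)\cdot\kappa\big)1_{[\theta_0,\infty)} .
\end{equation}
The sets $\cA(z)$ are solid, $\cA(z)+\cA(z')\subseteq\cA(z+z')$, and
$\cA(\lambda z)=\lambda\cA(z)$ for $\lambda>0$. Let $\cK:=\{z:\cA(z)\neq\emptyset\}$,
and let $\mathring\cK$ be its norm interior.

With $\Lambda_t:=I_t+\sup_{s\le t}(N_s-N_0)$, our no-arbitrage condition is that, for
every $t$,
\begin{equation}\tag{noArb}\label{noArb}
\{(H\cdot S)_t:\ 1+H\cdot S+\Lambda\ge0\}\ \text{ is bounded in probability}.
\end{equation}
For $\theta_0=0$ this is NUPBR for an agent who receives the income $|e|$.

\begin{Assumption}\label{asU}
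For each $(t,\omega)$, the function $U(t,\omega,\cdot)$ is increasing, strictly
concave, and $C^1$ on $(0,\infty)$, with $U'(0+)=\infty$ and $U'(\infty)=0$. It is
extended to $0$ by continuity. Each process $U(\cdot,\cdot,x)$ is optional.
\end{Assumption}

We omit $(t,\omega)$ and put $\widetilde U(y):=\sup_{x>0}(U(x)-xy)$ and
$\UU(c):=\int U(c)\,dm$. We identify $\ell=(y,r)\in\R\times\LL^1$ with the functional
$\ell(z)=xy+\ip qr$, and define
\begin{align*}
\cL&:=\{\ell:\ \ell(z)\ge0\text{ for all }z\in\cK\},\\
\cY(\ell)&:=\{Y\ge0\text{ optional}:\ \ip cY\le\ell(z)\text{ for all }z\in\cK,\ c\in\cA(z)\}.
\end{align*}
The value functions are
\begin{equation}\label{values}
u(z):=\sup_{c\in\cA(z)}\UU(c),\qquad v(\ell):=\inf_{Y\in\cY(\ell)}\int\widetilde U(Y)\,dm .
\end{equation}
An undefined integral counts as $-\infty$ in $u$ and as $+\infty$ in $v$. Thus
$u=-\infty$ off $\cK$ and $v=\infty$ off $\cL$. With
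$\bar w(\lambda):=\sup_{\|z\|\le\lambda}u(z)$, the finiteness condition reads
\begin{equation}\tag{finValue}\label{finValue}
\bar w(\lambda)>-\infty\ \text{ for all }\lambda>0,\qquad
\limsup_{\lambda\to\infty}\bar w(\lambda)/\lambda\le0 .
\end{equation}
If $e\ge0$, then $\bar w(\lambda)=u(\lambda,\lambda)$ and $(1,1)\in\mathring\cK$. For
power and logarithmic utilities, \eqref{finValue} then says only that $u(1,1)$ is
finite.

\begin{Lemma}\label{cases}
Assumption \ref{credit} and \eqref{noArb} hold in each of the following cases.

$(i)$ $\theta_0=0$, $S$ satisfies NUPBR on finite horizons, and either $I$ is locally
bounded or $\Delta I\Delta S=0$.

$(ii)$ $\E^\Q[I_\infty]<\infty$ for one equivalent $\sigma$-martingale measure $\Q$,
and $N_t=\E^\Q[I_{\theta_0}|\cF_t]$.

$(iii)$ The hypotheses of \cite[Theorem 3.1]{MS} hold and $N=(X'')^{\theta_0}$, where
$X''\ge I$ is the maximal wealth process of \cite[Lemma 3.2]{MS}. In this case
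\eqref{finValue} holds too, and for deterministic $q$ the problems \eqref{values} are
those of \cite{MS}.
\end{Lemma}
\begin{proof}
$(i)$ Take $\tau_k\uparrow\infty$ with $I_{\tau_k}\le k$ in the first case, and
$\tau_k=\inf\{t:I_t>k\}$ in the second. Then $1+H\cdot S+I\ge0$ implies
$1+k+H\cdot S\ge0$ on $[0,\tau_k]$. In the second case this holds at $\tau_k$ because
$I$ or $S$ is continuous there. Now apply NUPBR.

$(ii)$ By \cite{AS}, an integral $H\cdot S$ that is bounded below by a uniformly
integrable $\Q$-martingale is a $\Q$-supermartingale on $[0,\infty]$. This gives
Assumption \ref{credit}. It also gives \eqref{noArb}, since $\Lambda$ is locally
$\Q$-integrable.

$(iii)$ Assumption \ref{credit} follows in the same way, using a local martingale
measure $\Q$ under which $X''$ is uniformly integrable. An equivalent
$\sigma$-martingale measure exists \cite{DS98}, and $\Lambda$ is locally integrable
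under it, so \eqref{noArb} holds.

If an acceptable process $X$ finances $c$ in the sense of \cite{MS}, it is a
$\Q$-supermartingale \cite[Lemma 4]{HK}. Hence
$X-c\cdot\kappa\ge-\|q\|_\infty X''$, and $c\in\cA(z)$. Conversely, \eqref{floor} makes
$x+H\cdot S$ acceptable. The dual domains agree by \cite[Proposition 3.4]{MS}.
Finally, for the value functions $w$ and $\widetilde w$ without income,
$w(\lambda)\le\bar w(\lambda)\le w(\lambda(1+X''_0))$ and
$w(x)\le\widetilde w(y)+xy$ for all $y>0$. This gives \eqref{finValue}.
\end{proof}

Conditions \eqref{finClock} and \eqref{noArb} and Assumptions \ref{credit} and
\ref{asU} are in force from now on.

\section{Existence, uniqueness, and biconjugacy}\label{secMain}

\begin{Theorem}\label{mainTheorem}
If \eqref{finValue} holds, then:

$(i)$ $u<\infty$ and $v>-\infty$ everywhere, $u$ is finite on $\mathring\cK$, and
$\{v<\infty\}$ is a convex set whose norm closure is $\cL$.

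$(ii)$ $u$ is concave, proper, and weak-star upper semicontinuous, and $v$ is convex,
proper, and weakly lower semicontinuous. Each problem in \eqref{values} has an
$m$-a.e.\ unique solution whenever its value is finite.

$(iii)$ For all $z\in\R\times\LL^\infty$ and $\ell\in\R\times\LL^1$,
\[
u(z)=\inf_{\ell'\in\cL}\big(v(\ell')+\ell'(z)\big),\qquad
v(\ell)=\sup_{z'\in\cK}\big(u(z')-\ell(z')\big).
\]
Conversely, if $\mathring\cK\ne\emptyset$, then $(i)$ and $(iii)$ imply
\eqref{finValue}.
\end{Theorem}

\begin{Remark}
Condition \eqref{noArb} is also necessary, in the following sense. Let $\theta_0=0$,
$e\geq0$, let the horizon be $T$ with $\Delta\kappa_T>0$, and assume \eqref{finValue}.
Suppose $u(1,1)$ is attained at $\hc$. For $c\in\cA(1,1)$ we have
$\UU(\hc+tc)\le\bar w(1+t)$, so $\ip{c}{U'(\hc)}\le\bar w'(1+)<\infty$. Consuming all
wealth at $T$ gives \eqref{noArb}.

A martingale measure for $S$ does not imply \eqref{noArb}. If $n$ is a Poisson
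process, $S_t=n_t-t$, and $dI_t=t^{-1}dn_t$, then $H_t=-t^{-1}1_{\{t>1/k\}}$ keeps
$H\cdot S+I$ nonnegative and yields at least $\log k$ at time $1$.
\end{Remark}

We use three classical tools. By the \emph{sandwich theorem}, if a concave function
on a vector space lies below a real sublinear function, then some linear functional
lies between them. By \cite{YH}, a positive functional on $\LL^\infty$ is the sum of
its largest countably additive minorant, the \emph{regular part}, and a
\emph{singular part} carried by each of a decreasing sequence of sets whose measures
tend to $0$. Finally, a \emph{strong supermartingale} is an optional process $Y$ that
is integrable and satisfies the supermartingale inequality at bounded stopping times.
It has left and right limits, $Y_+\le Y$, and $Y_+$ is a supermartingale
\cite[Appendix I]{DM}.

\subsection{A price for the income}

\begin{Proposition}\label{FTAP}
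$(i)$ There is a strictly positive c\`adl\`ag process $\xi$ with $\xi_0=1$ such that
$\xi(1+R)$ is a supermartingale for every nonnegative $R\in\cW+\Lambda$.

$(ii)$ There are a predictable increasing process $\Pi$, bounded stopping times
$T_j\uparrow\infty$, and measures $\Q^j\sim\PP$ such that $(S,\Lambda-\Pi)^{T_j}$ is a
$\sigma$-martingale under $\Q^j$.
\end{Proposition}
\begin{proof}
{\it Step 1.} Let $\mathcal X$ be the set of stochastic exponentials
$\mathcal E(H\cdot S+\lambda\cdot\Lambda)$, where $\lambda$ is predictable,
$0\le\lambda\le1$, and $H\Delta S+\lambda\Delta\Lambda>-1$. This set contains $1$ and
is fork-convex: at any time one may switch into a convex combination of two of its
elements. For $X\in\mathcal X$, write
$(1+X)/2=\mathcal E(H\cdot S+\lambda\cdot\Lambda)$. Since $\mathcal E(R)\le\exp R$,
\[
1+H\cdot S+\Lambda\ \ge\ 1+\log\tfrac{1+X}2\ \ge\ 0 .
\]
So $\{X_t:X\in\mathcal X\}$ is bounded in probability by \eqref{noArb}. For a
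fork-convex set with this property, \cite[Theorem 1.7]{Kar} gives on each finite
horizon a strictly positive c\`adl\`ag $\xi$ with $\xi_0=1$ such that every $\xi X$ is
a supermartingale. We paste these processes multiplicatively.

Let $R=R_0+H\cdot S+\Lambda-C\ge0$ and fix $s$. The process equal to $1$ up to $s$ and
to $(1+R+C-C_s)/(1+R_s)$ afterwards belongs to $\mathcal X$. This proves $(i)$.

{\it Step 2.} Let $\beta$ be the predictable increasing process such that $\xi+\beta$
is a local martingale. The predictable projection ${}^p\xi=\xi_--\Delta\beta$ is
strictly positive, and $g:=\xi_-/{}^p\xi\geq1$ is locally bounded, by the
multiplicative decomposition \cite[Theorem II.8.21]{JS}. For a locally bounded
predictable triple $\gamma=(w,H,\lambda)$, put
\[
R^\gamma:=H\cdot S+\lambda\cdot\Lambda,\qquad
\Phi(\gamma):=w\cdot\xi+\xi_-\cdot R^\gamma+[\xi,R^\gamma].
\]
The map $\Phi$ is additive, and $\Phi(h\gamma)=h\cdot\Phi(\gamma)$ for locally bounded
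predictable $h$. When $\Phi(\gamma)$ is special, $\mathfrak d(\gamma)$ denotes its
predictable finite variation part. We write $B\preceq B'$ if $B'-B$ is increasing.
Let $\mathcal C$ be the cone of triples with $w+\Delta R^\gamma\ge0$, and let
$\mathcal C_0$ and $\mathcal C_1$ be its subsets with $\lambda\equiv0$ and
$\lambda\equiv1$.

Let $\gamma\in\mathcal C_1$. Then
$X:=\mathcal E\big((1+w^+)^{-1}\cdot R^\gamma\big)\in\mathcal X$, so
\[
\tfrac{1+w^+}{X_-}\cdot(\xi X)=\Phi(\gamma)+(1+w^-)\cdot\xi
\]
is a local supermartingale. On $\{w<0\}$ its jumps equal
$\xi(1+\Delta R^\gamma)-\xi_-$, which is at least $(1+w^-)\xi-\xi_-$. Their
predictable projection is nonpositive, so $1+w^-\le g$. Hence $\Phi(\gamma)$ is
special and $\mathfrak d(\gamma)\preceq g\cdot\beta$.

Also $\gamma^0:=(0,0,1)\in\mathcal C_1$ and $\mathfrak d(\gamma^0)\succeq0$. Therefore
$\{\mathfrak d(\gamma):\gamma\in\mathcal C_1\}$ has a least upper bound
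$b\cdot\beta$ with $0\leq b\leq g$. Here $b$ is the essential supremum, under
$d\beta\times\PP$, of the predictable densities of the positive variations of the
processes $\mathfrak d(\gamma)$.

{\it Step 3.} If $\gamma\in\mathcal C_0$, then $n\gamma+\gamma^0\in\mathcal C_1$ for
all $n$, so $\mathfrak d(\gamma)\preceq0$. If $\gamma\in\mathcal C$ has
$\lambda\le0$, then $\gamma+|\lambda|\gamma'\in\mathcal C_0$ for all
$\gamma'\in\mathcal C_1$. Thus
$|\lambda|\cdot\mathfrak d(\gamma')\preceq-\mathfrak d(\gamma)$, and taking the least
upper bound gives
\begin{equation}\label{drift}
\mathfrak d(\gamma)\preceq(\lambda b)\cdot\beta .
\end{equation}
On $\{\lambda\ge1/n\}$, any $\gamma\in\mathcal C$ is $\lambda$ times an element of
$\mathcal C_1$. So \eqref{drift} holds for every $\gamma\in\mathcal C$ such that
$\lambda$ avoids an interval $(0,1/n)$.

{\it Step 4.} Put $\Pi:=(b/\xi_-)\cdot\beta$, and let
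$X=1+(H,\lambda)\cdot(S,\Lambda-\Pi)\ge0$. With
$\Sigma_n:=\{|H|+|\lambda|\le n,\ \lambda\notin(0,1/n)\}$, the triple
$\gamma_n:=1_{\Sigma_n}(X_--\lambda\Delta\Pi,H,\lambda)$ lies in $\mathcal C$. Since
$[\xi,\Pi]=\Delta\Pi\cdot\xi$, integration by parts gives
\[
1_{\Sigma_n}\cdot(\xi X)=\Phi(\gamma_n)-(1_{\Sigma_n}\lambda b)\cdot\beta .
\]
By \eqref{drift} this is a local supermartingale. So $\xi X$ is a nonnegative
$\sigma$-supermartingale, hence a supermartingale \cite[Proposition 3.1]{Kal}. Thus
$(S,\Lambda-\Pi)$ satisfies NUPBR. By \cite[Theorem 2.6]{TS}, on each finite horizon
its product with some strictly positive local martingale is a $\sigma$-martingale.
Localization gives $(ii)$.
\end{proof}

\subsection{Closedness of the primal domain}

We recall \cite[Theorem 3.1]{FK}. Let $\mathcal S$ be a family of semimartingales that
start at $0$ and are locally bounded below. Assume that $\mathcal S$ contains $0$, is
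stable under $(R,R')\mapsto h\cdot R+(1-h)\cdot R'$ for predictable $0\le h\le1$, and
contains the \'Emery limits of those of its sequences that are uniformly bounded
below. For $\Q\sim\PP$, let $B^\Q$ be the smallest predictable increasing process such
that $R-B^\Q$ is a local $\Q$-supermartingale for all $R\in\mathcal S$. Assume that
$B^\Q$ exists for some $\Q$. Then a nonnegative c\`adl\`ag adapted process $R'$ equals
$R'_0+R-C$, with $R\in\mathcal S$ and $C$ increasing, if and only if $R'-B^\Q$ is a
local $\Q$-supermartingale whenever $B^\Q$ exists.

\begin{Lemma}\label{compact}
Let $P^n\in\cW$ satisfy $P^n\ge-k(1+\Lambda)$ for a constant $k>0$.

$(i)$ $P^1\wedge P^2\in\cW$.

$(ii)$ If $P^n_0$ converges, then some forward convex combinations of $(P^n)$ converge
in probability, at every time, to a l\`adl\`ag process $P$ with $P_+\le P$ and
$P_+\in\cW$.
\end{Lemma}
\begin{proof}
Let $\mathcal S^j$ consist of the processes $(H\cdot S+\lambda\cdot\Lambda)^{T_j}$,
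with predictable $0\le\lambda\le1$, that are locally bounded below. It contains $0$
and has the required convexity. For $R\in\mathcal S^j$, the process $R-\Pi^{T_j}$ is
a local $\Q^j$-supermartingale by \cite{AS}, so $B^{\Q^j}$ exists.

To check closedness, take an \'Emery-convergent sequence. Pass to a subsequence with
summable distances to the limit, so that forward convex combinations also converge.
Choose these so that the integrands $\lambda^n$ converge
$(d\Lambda\times\PP)$-a.e. Then $\lambda^n\cdot\Lambda^{T_j}$ converges. Hence so does
$H^n\cdot S^{T_j}$, and its limit is a stochastic integral by \cite{Mem}.

Apply the quoted theorem to each $\mathcal S^j$, absorb $(1-\lambda)\cdot\Lambda$ into
$C$, and paste over the intervals $(T_{j-1},T_j]$. We find that a nonnegative
c\`adl\`ag adapted $R$ lies in $\cW+\Lambda$ if and only if
\begin{equation}\label{test}
(R-B^\Q)^{T_j}\text{ is a local $\Q$-supermartingale}
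\end{equation}
for all $j$ and all $\Q$ for which $\mathcal S^j$ has a process $B^\Q$. The processes
$R^n:=1+\Lambda+P^n/k$ satisfy \eqref{test}. This property is stable under minima,
which proves $(i)$.

By \cite[Theorem 2.7]{CS}, nonnegative supermartingales with a common initial value
have forward convex combinations that converge in probability, at every finite
stopping time, to a strong supermartingale. (A deterministic time change covers the
infinite horizon.) Apply this to $\xi(1+R^n+\sup_iR^i_0-R^n_0)$. The corresponding
combinations of $R^n$ converge to a l\`adl\`ag process $R$ with $R_+\le R$.

Fix $j$, $\Q$, and a stopping time $\sigma\le T_j$ with $B^\Q_\sigma$ bounded. By
Fatou's lemma, $(R-B^\Q)^\sigma$ is a strong $\Q$-supermartingale. Therefore
\[
(R_+-B^\Q)^\sigma=\big((R-B^\Q)^\sigma\big)_+-(R_\sigma-R_{\sigma+})1_{[\sigma,\infty)}
\]
is a $\Q$-supermartingale. So $R_+$ satisfies \eqref{test}, which proves $(ii)$.
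\end{proof}

\begin{Proposition}\label{closed}
Let $z_n=(x_n,q_n)$ be bounded, with $x_n\to x$ and $q_n\to q$ $m$-a.e. If
$c_n\in\cA(z_n)$ converge $m$-a.e.\ to a $[0,\infty]$-valued $c$, then
$c\in\cA(x,q)$.
\end{Proposition}
\begin{proof}
Take $P^n=x_n+H^n\cdot S\ge c_n\cdot\kappa+L^{q_n}$ as in \eqref{floor}, with a common
$k$. Let $P$ be the limit from Lemma \ref{compact}. Pathwise dominated convergence
and Fatou's lemma give $P_t\ge(c\cdot\kappa)_t+L^q_t$ at rational $t$. Hence
$P_+\ge c\cdot\kappa+L^q$. Since $P_+\in\cW$ and $P_{0+}\le x$, \eqref{floor} holds.
\end{proof}

\subsection{Semicontinuity and conjugacy}

Assume \eqref{finValue}. As $\bar w$ is nondecreasing, it is finite, so $u<\infty$.
For $n\geq1$, choose $\|z_n\|\le4^{-n}$ and $c_n\in\cA(z_n)$ with
$\UU(c_n)>-\infty$. Put $c^0:=\exp(-\kappa)+\sum2^nc_n$ and
$z^0:=(1,0)+\sum2^nz_n$. By Proposition \ref{closed},
\begin{equation}\label{c0}
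0<c^0\in\cA(z^0),\qquad \UU(\eps c^0)>-\infty\ \text{ for all }\eps>0 .
\end{equation}

\begin{Lemma}\label{usc}
Under \eqref{finValue}, $u$ is weak-star upper semicontinuous, and the supremum in
\eqref{values} is attained whenever $u(z)>-\infty$.
\end{Lemma}
\begin{proof}
We first show, adapting \cite[Lemma 1]{KS03}, that
$\{U^+(c):c\in\cA(z),\ \|z\|\le k\}$ is uniformly integrable. For any $n$ such
consumptions,
\[
\int\max_{i\le n}U^+(c_i)\,dm\le\int U^+\Big(c^0+\sum_{i\leq n}c_i\Big)dm
\le\bar w(\|z^0\|+nk)+\int U^-(c^0)\,dm=o(n).
\]
So the family is bounded in $\LL^1(m)$. If it were not uniformly integrable, there
would be disjoint sets $O_i$ and $\alpha>0$ with
$\int_{O_i}U^+(c_i)\,dm\ge\alpha$ for all $i$. This contradicts the estimate.

Let $z_n\to z$ as in Proposition \ref{closed}, with $u(z_n)\ge a$. Choose
$c_n\in\cA(z_n)$ with $\UU(c_n)\ge a-1/n$. After passing to convex combinations
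\cite[Lemma A1.1]{DS94}, $c_n$ converges a.e.\ to some $c$. Then $c\in\cA(z)$, and
$\UU(c)\ge a$ by Fatou's lemma. Taking $z_n=z$ gives attainment.

It also follows that the convex set $\{u\ge a,\ \|z\|\le k\}$ is closed in
$\R\times\LL^1$. It is then weakly closed there, and so weak-star closed in
$\R\times\LL^\infty$. By the Krein--\v Smulian theorem, $\{u\ge a\}$ is weak-star
closed.
\end{proof}

\begin{Lemma}\label{conj}
Under \eqref{finValue}, $v(\ell)=u^*(\ell):=\sup_z(u(z)-\ell(z))$, and the infimum in
\eqref{values} is attained whenever $v(\ell)<\infty$.
\end{Lemma}
\begin{proof}
If $\ell(z)<0$ for some $z\in\cK$, then $u(z^0+nz)\ge u(z^0)$ gives
$u^*(\ell)=\infty=v(\ell)$. So let $\ell\in\cL$. Fenchel's inequality gives
$u^*(\ell)\le v(\ell)$, and we may assume $u^*(\ell)<\infty$.

On bounded optional $f$, the function $p(f):=\inf\{\ell(z):f^+c^0\in\cA(z)\}$ is
finite and sublinear, and it vanishes for $f\le0$. For $f\ge0$ it dominates
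$\UU(fc^0)-u^*(\ell)$. The sandwich theorem gives a linear $\nu\leq p$ with
\[
\UU(fc^0)-u^*(\ell)\le\nu(f),\qquad f\ge0 .
\]
The functional $\nu$ is positive. Write the density of its regular part as $Yc^0$. For
$c\in\cA(z)$ we have $\ip{c\wedge nc^0}{Y}\le\nu(n\wedge c/c^0)\le\ell(z)$, so
$Y\in\cY(\ell)$.

Let $1/n\le f\le n$. Replace $f$ by $\eps$ on the sets that carry the singular part of
$\nu$. Let these sets shrink, using \eqref{c0}, and then let $\eps\downarrow0$. We get
$\int(U(fc^0)-fc^0Y)\,dm\le u^*(\ell)$. Choose $f$ to maximize the integrand pointwise
and let $n\to\infty$. Monotone convergence gives
$\int\widetilde U(Y)\,dm\le u^*(\ell)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainTheorem}]
The function $u$ is concave and proper. Lemmas \ref{usc} and \ref{conj} and the
Fenchel--Moreau theorem give $(ii)$ and $(iii)$. Uniqueness follows from strict
concavity of $U$ and of $-\widetilde U$. If $z\in\mathring\cK$, then
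$z-\eps z^0\in\cK$ for some $\eps>0$, so $u(z)\ge\UU(\eps c^0)>-\infty$.

Suppose that $0$ is not in the closure of $\{v<\infty\}$. Then some $z$ satisfies
$\ell(z)\ge1$ on this set. By $(iii)$, $u(z^0+\lambda z)\ge u(z^0)+\lambda$ for all
$\lambda>0$, contrary to \eqref{finValue}. Since
$\cY(\ell)\subseteq\cY(\ell+\ell')$ for $\ell'\in\cL$, the closure is all of $\cL$.

For the converse, finiteness of $u$ on the cone $\mathring\cK$ gives
$\bar w>-\infty$. Also $\bar w(\lambda)\le v(\ell)+\lambda\|\ell\|$, where $\|\ell\|$
can be taken arbitrarily small with $v(\ell)<\infty$.
\end{proof}

In the rest of the paper we assume \eqref{finValue}.

\section{Subdifferentiability of $u$}\label{secSub}

Let $\partial u(z)$ be the set of $\ell\in\R\times\LL^1$ with
$u(z')\le u(z)+\ell(z'-z)$ for all $z'$. For $O\in\cG$, put
$\pi(O):=\inf\{x:(x,1_O)\in\cK\text{ and }(x,-1_O)\in\cK\}$.

\begin{Theorem}\label{subdiff}
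Let $z=(x,q)\in\mathring\cK$, and let $\hc$ be the optimal consumption. Then
$\ell\in\partial u(z)$ if and only if $U'(\hc)\in\cY(\ell)$ and
$\ip{\hc}{U'(\hc)}=\ell(z)$. The set $\partial u(z)$ is nonempty in each of the
following cases.

$(a)$ $\pi(O)\to0$ as $m(O)\to0$.

$(b)$ $\theta_0=0$, $e\ge0$, $q\ge0$, and $\cG$ consists of predictable sets.
\end{Theorem}

Case $(a)$ contains \cite[Theorem 4.3]{MS}, since the proof of \cite[Lemma 4.4]{MS}
shows that $\pi\le\mathrm{const}\cdot m$ there. Case $(b)$ puts no further condition
on the clock, the prices, or the size of the income.

\begin{proof}
By Theorem \ref{mainTheorem}, $\ell\in\partial u(z)$ means $u(z)=v(\ell)+\ell(z)$.
This holds exactly when some $Y\in\cY(\ell)$ gives equality in both
$U(\hc)\le\widetilde U(Y)+\hc Y$ and $\ip\hc Y\le\ell(z)$. The first assertion
follows.

The function $u$ is concave, upper semicontinuous, and finite on $\mathring\cK$, so it
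is continuous there. Hence it has a supergradient
$(y,\rho)\in\R\times(\LL^\infty)^*$ at $z$. Since $u(z+z')\ge u(z)$ for $z'\in\cK$,
this supergradient is nonnegative on $\cK$. In case $(a)$, it follows that
$|\rho(1_O)|\le y\pi(O)$ for small $m(O)$. Thus $\rho\in\LL^1$.

In case $(b)$, $u$ is monotone in $q$. So neither \eqref{finValue} nor
$z\in\mathring\cK$ is affected if $\cG$ is enlarged to the predictable
$\sigma$-field. We do so, since conditioning on $\cG$ under $m$ then recovers a
supergradient for the original problem. Let $r$ be the density of the regular part of
$\rho\geq0$. Let predictable sets $\Sigma_n\downarrow\emptyset$ carry the singular
part.

Take $c\in\cA(x',q')$ with wealth $V\ge0$, and $\eps>0$. Put
\[
\tau_n:=\inf\{t:|1_{\Sigma_n}\cdot V|_t>\eps\},\qquad h_n:=1_{\Sigma_n^c\cap[0,\tau_n]} .
\]
By dominated convergence for stochastic integrals, $\tau_n\to\infty$ in probability.
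So $h_n\to1$ in $m$-measure. On $[0,\tau_n]$ we have
\[
x'+\eps+h_n\cdot V=V+\eps-1_{\Sigma_n}\cdot V ,
\]
which is nonnegative before $\tau_n$. It is nonnegative at $\tau_n$ as well, because
one of $h_n\cdot V$ and $1_{\Sigma_n}\cdot V$ does not jump there. Hence
$h_nc\in\cA(x'+\eps,h_nq')$. With $z^0=(x^0,q^0)$ from \eqref{c0},
\[
\UU(h_nc+\eps c^0)\le u(z)+y(x'+\eps-x)+\ip{h_nq'}r-\rho(q)+\eps\big(yx^0+\rho(q^0)\big).
\]
As $n\to\infty$, the left side tends to $\UU(c+\eps c^0)\ge\UU(c)$. Now let
$\eps\downarrow0$ and use $\rho(q)\ge\ip qr$. This gives $(y,r)\in\partial u(z)$.
\end{proof}

\begin{Example}\label{exLiab}
Under the hypotheses of \cite[Theorem 3.1]{MS}, $\partial u(z)$ may be empty at an
interior point. Let $T=2$, $\theta_0=0$, $U(c)=2\sqrt c$, and let $S$ be constant. Let
$\tau$ be uniform on $(1,2)$, and let the filtration be generated by
$1_{[\tau,\infty)}$. Take deterministic $\cG$ and
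\[
\kappa=1_{[1/2,\infty)}+1_{[\tau,\infty)},\qquad e=1_{(1,2]},\qquad q_t=t-2,\qquad x=\tfrac{10}9 .
\]
Then $z\in\mathring\cK$. The agent consumes a constant $a$ at time $1/2$ and
$\frac19-a+(\tau-1)$ at time $\tau$, so $a\le\frac19$. Expected utility is concave in
$a$, with left derivative $3-2>0$ at $\frac19$. Hence $\hc_{1/2}=\frac19$ and
$\hc_\tau=\tau-1$.

Suppose $(y,r)\in\partial u(z)$. Small changes of $x$, of either sign, can be absorbed
at time $1/2$, so $y=3$. Small changes of $q$ on $(1+\delta,2)$ can be absorbed at
time $\tau$, so $r_t=(t-1)^{-1/2}$ on $(1,2)$. As $e_{1/2}=0$, we have $r_{1/2}=0$.
Then $xy+\ip qr=2$, while $\ip\hc{U'(\hc)}=1$. This contradicts Theorem \ref{subdiff}.
\end{Example}

\section{Structure of the dual minimizer}\label{secStructure}

We first reduce every problem to one with nonnegative income and no borrowing.

\begin{Lemma}\label{lowest}
For $(x,q)\in\cK$, the set $\{P\in\cW:P\ge L^q\}$ has a smallest element
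$\underline P$.
\end{Lemma}
\begin{proof}
The set is nonempty, and it is stable under minima by Lemma \ref{compact}. So it
contains a decreasing sequence that converges to its essential infimum at every
rational time. Let $P$ be the limit from Lemma \ref{compact}$(ii)$, and take
$\underline P=P_+$.
\end{proof}

Fix a decomposition $\underline P=\underline x+\underline H\cdot S-A$ with $A$
increasing. The process $\underline V:=\underline P+(qe)\cdot\kappa$ is the lowest
admissible level of wealth. By \eqref{floor}, $(H,c)$ is admissible if and only if the
\emph{surplus}
\[
W:=V-\underline V=(x-\underline x)+(H-\underline H)\cdot S+A-c\cdot\kappa
\]
is nonnegative. If $\theta_0=0$ and $qe\ge0$, then $\underline V=0$ and $W=V$, and we
take $A=(qe)\cdot\kappa$.

A \emph{plan} is a pair $(W,C)$, where $C$ is an increasing process of withdrawals and
$W=W_0+H\cdot S+A-C\ge0$ for some $H$. The initial value $W_0$ is arbitrary. A
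\emph{deflator} is an optional $Y\ge0$ such that $YX$ is a strong supermartingale for
every $X=X_0+H\cdot S\ge0$. We set $Y_\infty:=0$.

\begin{Theorem}\label{KKT}
Assume that $u(\lambda x,\lambda q)>-\infty$ for all $\lambda>0$. Let
$\hc\in\cA(x,q)$ be financed with surplus $\hW$, let $\hC:=\hc\cdot\kappa$, and let
$y\ge0$. The following are equivalent.

$(i)$ $\hc$ is optimal, and $u(x',q)\le u(x,q)+y(x'-x)$ for all $x'\in\R$.

$(ii)$ There is a deflator $Y$ with
\begin{equation}\label{marg}
Y_0=y,\qquad Y=U'(\hc)\ \ m\text{-a.e.},\qquad \ip\hc Y<\infty,
\end{equation}
such that $\E[Y_t\hW_t]\to0$ as $t\to\infty$ and, for every plan $(W,C)$,
\begin{equation}\label{Gamma}
\Gamma:=Y(W-\hW)+Y\cdot(C-\hC)\ \text{ is a strong supermartingale}.
\end{equation}
If $\Delta A\Delta S=0$, they are also equivalent to the following.

$(iii)$ There is a deflator $Y$ with \eqref{marg} and
$\ip\hc Y=y\hW_0+\E\int_0^\infty Y\,dA$.
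\end{Theorem}

At every point of $\mathring\cK$ the hypothesis holds, and some $\hc$ and $y$ satisfy
$(i)$. Boundary points, such as zero initial wealth, are covered whenever the
hypothesis holds and the marginal value of wealth is finite.

For nondecreasing, adapted, c\`adl\`ag $C\geq 0$, with $C_{0-}=0$, put
$\tau_s^C:=\inf\{t:C_t\ge s\}$. We will use the change of variables
\begin{equation}\label{levels}
\E\int_{[0,\infty)}Y\,dC=\int_0^\infty\E\big[Y_{\tau^C_s}\big]\,ds .
\end{equation}

\begin{Lemma}\label{budget}
If $\Delta A\Delta S=0$, then $\E\int Y\,dC\le Y_0W_0+\E\int Y\,dA$ for every deflator
$Y$ and every plan $(W,C)$.
\end{Lemma}
\begin{proof}
We may assume that the right side is finite. Put
$A^\eps:=\eps\lfloor A/\eps\rfloor$ and $C^\eps:=\eps\lfloor C/\eps\rfloor$. The
integrand in \eqref{levels} is nonincreasing in $s$ and at most $Y_0$. Hence
$\E\int Y\,dA^\eps\le\E\int Y\,dA$ and $\E\int Y\,dC\le\E\int Y\,dC^\eps+\eps Y_0$.

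The process $W^\eps:=W_0+\eps+H\cdot S+A^\eps-C^\eps\ge W$ is self-financing between
the isolated jump times of $A^\eps+C^\eps$. Moreover $W^\eps_-+H\Delta S\ge0$, since
$W_-+H\Delta S=W+\Delta C$ wherever $\Delta S\ne0$. So the deflator inequality applies
between consecutive jump times, to the wealth held before the payment at the later
time. Summing gives $\E\int Y\,dC^\eps\le Y_0(W_0+\eps)+\E\int Y\,dA^\eps$. Let
$\eps\downarrow0$.
\end{proof}

In the next two lemmas we assume $(i)$ and write $\hY:=U'(\hc)$. As in \eqref{c0},
there is $c^*\in\cA(x,q)$ with $\UU(\delta c^*)>-\infty$ for all $\delta>0$. A
\emph{gain} is a process of the form $G=\hW_0+H\cdot S+A$. If $\UU(c)$ is finite, then
monotone convergence gives
\begin{equation}\label{deriv}
\lim_{t\downarrow0}\tfrac1t\big(\UU(\hc+t(c-\hc))-\UU(\hc)\big)=\ip{c-\hc}{\hY}.
\end{equation}
We extend a positive linear functional $\mu$ on bounded optional processes to those
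that are bounded below by $\mu(\phi):=\lim_n\mu(\phi\wedge n)$. The extension is
monotone, additive, and positively homogeneous.

\begin{Lemma}\label{multiplier}
There is such a functional $\mu$, vanishing on evanescent processes, with $\mu(1)=y$
and
\begin{align}
\mu(\psi\cdot\hC)&=\ip{\psi\hc}{\hY}<\infty&&\text{for all optional }0\le\psi\le1,\label{mu1}\\
\mu(G)&\le\mu(\hC)&&\text{for all gains $G$ that are bounded below}.\label{mu2}
\end{align}
Moreover, $\hc>0$ $m$-a.e.
\end{Lemma}
\begin{proof}
For bounded optional $\phi$, let $p(\phi)$ be the supremum of $\UU(c)$ over all $c$
such that $G-c\cdot\kappa+\phi\ge0$ for some gain $G$. Then $p$ is concave. Let
$\sup\phi$ be the least constant that dominates $\phi$ up to evanescence. By $(i)$,
\[
p(\phi)\le u(x+\sup\phi,q)\le\UU(\hc)+y\sup\phi .
\]
The sandwich theorem gives a linear $\mu$ with
$p(\phi)-\UU(\hc)\le\mu(\phi)\le y\sup\phi$. Thus $\mu$ is positive and $\mu(1)=y$.
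If $G-c\cdot\kappa$ is bounded below and $\UU(c)>-\infty$, the choice
$\phi=-((G-c\cdot\kappa)\wedge n)$ yields
\begin{equation}\label{lagr}
\UU(c)+\mu(G-c\cdot\kappa)\le\UU(\hc).
\end{equation}

Let $\widehat G:=\hW+\hC$. If $c\cdot\kappa$ is bounded, apply \eqref{lagr} to
$\widehat G$ and $\hc+tc$, and use \eqref{deriv}. We get
\begin{equation}\label{oneSide}
\ip c\hY\le\mu(c\cdot\kappa).
\end{equation}
By truncation this holds whenever $c\cdot\kappa$ is finite-valued. Taking
$c=\exp(-\kappa)$ shows that $\hY<\infty$, so $\hc>0$ a.e.

Let $G^*\ge c^*\cdot\kappa$ be a gain, let $G$ be a gain that is bounded below, and
let $\delta\in(0,1)$. Apply \eqref{lagr} to the gain
$(1-t)\widehat G+t\delta G^*+t(1-\delta)G$ to obtain
\[
\UU\big((1-t)\hc+t\delta c^*\big)+t(1-\delta)\mu(G)\le\UU(\hc).
\]
The case $t=1$ shows $\mu(G)<\infty$. Hence
$\ip\hc\hY\le\mu(\hC)\le\mu(\widehat G)<\infty$. Letting $t\downarrow0$ and then
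$\delta\downarrow0$ gives $\mu(G)\le\ip\hc\hY$. This proves \eqref{mu2}, and
$G=\widehat G$ gives \eqref{mu1} for $\psi=1$. The inequalities \eqref{oneSide} for
$\psi\hc$ and $(1-\psi)\hc$ add up to this equality, so both are equalities.
\end{proof}

For a stopping time $\tau$ and $\cF_\tau$-measurable $f$, put
$\mu_\tau(f):=\mu(f1_{[\tau,\infty)})$. Let $Y(\tau)$ be the $\PP$-density of the
regular part of $\mu_\tau$ on $\cF_\tau$.

\begin{Lemma}\label{regular}
There is a strong supermartingale $Y$ with $Y_\tau=Y(\tau)$ for all $\tau$. It
satisfies \eqref{marg}, and
\begin{equation}\label{YleMu}
\E\int_{[0,\infty)} Y\,dC\le\mu(C)
\end{equation}
for every $C$ as in \eqref{levels}.
\end{Lemma}
\begin{proof}
On $\{\sigma=\tau\}$ the functionals $\mu_\sigma$ and $\mu_\tau$ agree, so
$Y(\sigma)=Y(\tau)$ there. For $\sigma\le\tau$ and $F\in\cF_\sigma$ we have
$\E[1_FY(\tau)]\le\mu_\tau(1_F)\le\mu_\sigma(1_F)$. Maximality of the regular part
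gives $\E[Y(\tau)|\cF_\sigma]\le Y(\sigma)$. A family with these two properties is
aggregated by a strong supermartingale \cite{DL}. As $\cF_0$ is trivial, $Y_0=y$.

Uniform approximation of $C\wedge n$ by step functions shows that
$\mu(C)=\int_0^\infty\mu(1_{[\tau^C_s,\infty)})\,ds$. Together with \eqref{levels},
this gives \eqref{YleMu}.

Now let $\tau_s:=\tau_s^{\hC}$. For $F\in\cF_{\tau_s}$,
\[
\eps1_F1_{[\tau_{s+\eps},\infty)}\le(1_F1_{[\tau_s,\infty)})\cdot\hC .
\]
By \eqref{mu1}, the set function $F\mapsto\mu(1_F1_{[\tau_{s+\eps},\infty)})$ is
therefore countably additive on $\cF_{\tau_s}$. It lies below $\mu_{\tau_s}$, so its
total mass is at most $\E[Y_{\tau_s}]$. Integrating in $s$ and letting
$\eps\downarrow0$, we get equality in \eqref{YleMu} for $C=\hC$.

By \eqref{mu1} and \eqref{YleMu}, $\ip{\psi\hc}Y\le\ip{\psi\hc}\hY$ for all optional
$0\leq\psi\leq1$, with equality for $\psi=1$. Hence $Y=\hY$ a.e.
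\end{proof}

\begin{proof}[Proof of Theorem \ref{KKT}]
$(i)\Rightarrow(ii)$. Take $\mu$ and $Y$ as above. If $G$ is a gain, $\phi$ is
bounded, and $0\leq\widetilde C\le G+\phi$, then \eqref{mu2} gives
\begin{equation}\label{compare}
\mu(\widetilde C)\le\mu(\hC)+\mu(\phi).
\end{equation}
We think of $\phi$ as capital injected from outside.

{\it Step 1.} Let $\tau$ be a bounded stopping time and $F\in\cF_\tau$. Follow
$(\hW,\hC)$, but on $F$ withdraw $\hW_\tau$ at $\tau$ and stop trading and
withdrawing. Then \eqref{compare}, with $\phi=0$, and \eqref{mu1} give
\[
\mu_\tau(1_F\hW_\tau)\le\E\Big[1_F\int_{(\tau,\infty)}Y\,d\hC\Big].
\]
In particular $Y_\tau\hW_\tau$ is integrable and $\E[Y_t\hW_t]\to0$. Letting $F$ run
through the sets that carry the singular part of $\mu_\tau$, we also find
\begin{equation}\label{noSing}
\mu_\tau(f)=\E[fY_\tau]\quad\text{for bounded $\cF_\tau$-measurable }0\le f\le\hW_\tau .
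\end{equation}

{\it Step 2.} Let $(W,C)$ be a plan and let $\sigma\le\tau$ be bounded stopping times.
Let $F\in\cF_\sigma$ be a set on which $W_\sigma$ is bounded, and put
$F_n:=F\cap\{\hW_\tau\le n\}$. Follow $(\hW,\hC)$, with the following changes on $F$.
\begin{itemize}
\item At $\sigma$, withdraw $\hW_\sigma$ and inject $W_\sigma$.
\item On $(\sigma,\tau]$, follow $(W,C)$. At $\tau$, withdraw $W_\tau$.
\item On $F_n$, inject $\hW_\tau$ at $\tau$ and resume $(\hW,\hC)$. On
$F\setminus F_n$, stop trading and withdrawing.
\end{itemize}
The surplus stays nonnegative, and the injection
$\phi=1_FW_\sigma1_{[\sigma,\infty)}+1_{F_n}\hW_\tau1_{[\tau,\infty)}$ is bounded.
Apply \eqref{compare} to the total withdrawals. Use \eqref{YleMu} on the left, and
\eqref{mu1} and \eqref{noSing} on the right. Letting $n\to\infty$, we obtain
\[
\E\Big[1_F\Big(Y_\sigma\hW_\sigma+\int_{(\sigma,\tau]}Y\,d(C-\hC)+Y_\tau(W_\tau-\hW_\tau)\Big)\Big]
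\le\mu_\sigma(1_FW_\sigma).
\]
The case $\sigma=0$, $F=\Omega$ shows that all terms on the left are integrable. Now
remove from $F$ the sets that carry the singular part of $\mu_\sigma$, and let them
shrink. In the limit the right side becomes $\E[1_FY_\sigma W_\sigma]$. Thus
$\E[1_F(\Gamma_\tau-\Gamma_\sigma)]\le0$, which proves \eqref{Gamma}. The plans
$(\hW+X,\hC)$ show that $Y$ is a deflator.

$(ii)\Rightarrow(i)$. For $c\in\cA(x',q)$, \eqref{Gamma} gives
$\E[(Y\cdot(C-\hC))_t]\le y(x'-x)+\E[Y_t\hW_t]$, where $C=c\cdot\kappa$. Letting
$t\to\infty$,
\begin{equation}\label{suff}
\ip{c-\hc}Y\le y(x'-x).
\end{equation}
Since $U(c)\le U(\hc)+Y(c-\hc)$, assertion $(i)$ follows.

Finally, let $\Delta A\Delta S=0$. Under $(ii)$, the plan $(0,A)$ gives
$\ip\hc Y\ge y\hW_0+\E\int Y\,dA$, and Lemma \ref{budget} gives the reverse
inequality. Under $(iii)$, Lemma \ref{budget} gives \eqref{suff}, and hence $(i)$.
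\end{proof}

When borrowing is allowed, $u$ need not be differentiable even in $x$ \cite{LSZ}. The
no-borrowing constraint restores differentiability.

\begin{Corollary}\label{C1}
Let $\theta_0=0$, $e\ge0$, and $\Delta I\Delta S=0$. Then $u$ is continuously
Fr\'echet differentiable on $\{x>0,\ \operatorname{ess\,inf}q>0\}$. Its derivative is
$(y,r)$, where $y=\ip{\hc-qe}{U'(\hc)}/x$ and $r$ is the conditional expectation of
$U'(\hc)e$ given $\cG$ under $m$.
\end{Corollary}
\begin{proof}
This set is open and lies in $\cK$. Let $(y,\rho)\in\R\times(\LL^\infty)^*$ be any
supergradient at a point $z=(x,q)$ of it. Theorem \ref{KKT}$(iii)$ gives the formula
for $y$. For $0\le h\in\LL^\infty$ we have $\hc+the\in\cA(x,q+th)$, so
$\rho(h)\ge\ip{he}\hY$ by \eqref{deriv}. In the same way,
$(1-t)\hc+t\delta c^*\in\cA((1-t+t\delta)z)$ gives $xy+\rho(q)\le\ip\hc\hY$, that is,
$\rho(q)\le\ip{qe}\hY$. So the positive functional $\rho-r$ vanishes at $q$, and it is
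therefore zero. The supergradient $\ell=(y,r)$ is thus unique.

Let $z_n\to z$, with optimizers $\hc_n$ and supergradients $\ell_n$. The $\ell_n$ are
bounded, and their weak-star cluster points are supergradients at $z$. Hence
$y_n\to y$ and $\ip e{U'(\hc_n)}\to\ip e\hY$. By Theorem \ref{subdiff},
\[
\int\big(U(\hc)+\hY(\hc_n-\hc)-U(\hc_n)\big)dm\le u(z)-u(z_n)+\ell(z_n-z)\to0 .
\]
The integrand is nonnegative, so strict concavity gives $\hc_n\to\hc$ in measure. By
Scheff\'e's lemma, $U'(\hc_n)e\to\hY e$ in $\LL^1(m)$. The supergradient is therefore
norm-continuous, which proves the claim.
\end{proof}

\section{Complementary slackness}\label{secSlack}

Let $\hW$, $\hC$, and $Y$ be as in Theorem \ref{KKT}$(ii)$. The Mertens decomposition
\cite[Appendix I]{DM} reads
\[
Y_t=y+M_t-B_t-\sum_{s<t}(Y_s-Y_{s+}),
\]
where $M$ is a c\`adl\`ag local martingale with $M_0=0$ and $B$ is a predictable
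increasing process. Note that $\hW+\Delta\hC$ is the surplus before consumption.

\begin{Theorem}\label{slack}
$(i)$ $Y=Y_+$ on $\{\hW>0\}$. Moreover, $\int_0^\infty\phi\,dB=0$ for every
predictable $\phi$ with $0\le\phi\le\hW_-\wedge(\hW+\Delta\hC)$.

$(ii)$ Let $\zeta$ be a finite stopping time with $Y_\zeta>0$. Then $Y=yZD$ on
$[0,\zeta]$, where
\[
Z:=\mathcal E\Big(\frac1{Y_--\Delta B}\cdot M\Big),\qquad
D_t:=\mathcal E\Big(-\frac1{Y_-}\cdot B\Big)_t\ \prod_{s<t}\frac{Y_{s+}}{Y_s}.
\]
On $[0,\zeta]$, $Z$ is a strictly positive local martingale, and $D$ is predictable
and nonincreasing.

$(iii)$ If $S$ is continuous, then $ZS$ is a local martingale on $[0,\zeta]$, and
$\int_0^\infty\hW_-\,dB=0$. Thus $D$ has right jumps only on $\{\hW=0\}$, and
otherwise decreases only on $\{\hW_-=0\}$.
\end{Theorem}

The process $Y$ is positive $m$-a.e.\ and is absorbed at $0$. So $Y_\zeta>0$ whenever
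$\PP[\kappa_\infty>\kappa_{\zeta-}|\cF_\zeta]>0$, that is, as long as consumption is
still possible.

\begin{proof}
$(i)$ For the plan $(0,A)$, the inequality $\Gamma_+\le\Gamma$ reads
$(Y-Y_+)\hW\le0$. Since $Y_+\le Y$, the first claim follows.

For the second, fix $\eps>0$ and a rational $s>0$, and put
\[
\Sigma:=\{\phi>4\eps\},\quad R:=1_{\Sigma^c\cap(s,\infty)}\cdot\hW,\quad
\tau:=\inf\{t\ge s:|R_t|>\eps\text{ or }\hW_t<4\eps\}.
\]
On $\{\tau>s\}$, change the plan $(\hW,\hC)$ as follows. Withdraw an extra $2\eps$ at
time $s$. During $(s,\tau]$, trade and consume as before on $\Sigma$; on $\Sigma^c$,
hold no stocks and withdraw the income $dA$. At $\tau$ itself make no withdrawal, and
after $\tau$ neither trade nor withdraw.

The new surplus is $W=\hW-2\eps-R\ge\eps$ on $[s,\tau)$. If $\tau\notin\Sigma$, then
$W_\tau\ge W_{\tau-}$. If $\tau\in\Sigma$, then
$W_\tau=\hW_\tau+\Delta\hC_\tau-2\eps-R_{\tau-}\ge\eps$. So we have a plan, and
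\eqref{Gamma} applies to it.

By the first claim, $Y$ has no right jumps on $[s,\tau)$, so $dY=dM-dB$ on
$(s,\tau]$. The two plans hold the same stocks on $\Sigma\cap(s,\tau]$. Integration by
parts therefore gives
\[
1_\Sigma\cdot(\Gamma^\tau-\Gamma^s)=\big(1_{\Sigma\cap(s,\tau]}(W-\hW)_-\big)\cdot(M-B).
\]
The left side is a local supermartingale, and $-3\eps\le(W-\hW)_-\le-\eps$ on
$(s,\tau]$. Hence $dB$ does not charge $\Sigma\cap(s,\tau]$.

If $(t,\omega)\in\Sigma$ and $t>0$, then $\hW_{t-}>4\eps$, and
$1_{\Sigma^c}\cdot\hW$ has a left limit at $t$. So $t\in(s,\tau]$ for all rational
$s<t$ close enough to $t$. Thus $dB$ does not charge $\Sigma$, and we let
$\eps\downarrow0$.

$(ii)$ Stop $Y$ at $\zeta$. Then $Y_+$ is a c\`adl\`ag supermartingale with a strictly
positive terminal value, so $Y\geq Y_+$ is pathwise bounded away from $0$. Hence
$K_t:=\prod_{s<t}Y_{s+}/Y_s$ is strictly positive, left-continuous, and
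nonincreasing. The process $Y/K=Y_+/K_+$ is c\`adl\`ag, and integration by parts gives
$d(Y/K)=(dM-dB)/K$. So $Y/K=y\,\mathcal E(Y_-^{-1}\cdot(M-B))$, and the assertion is
its multiplicative decomposition \cite[Theorem II.8.21]{JS}.

$(iii)$ Here $\hW+\Delta\hC=\hW_-+\Delta A$, so we may take $\phi=\hW_-$ in $(i)$.
Next, $Y_+\mathcal E(\pm nS^i)$ is a supermartingale for every $n$. By integration by
parts, $Y_+\pm n\Psi$ is a local supermartingale, where
$\Psi:=Y_-\cdot S^i+[M,S^i]$. As $n$ is arbitrary, $\Psi$ is a local martingale. Since
$\Delta B\neq0$ at only countably many times,
$Z_-\cdot S^i+[Z,S^i]=(Z_-/Y_-)\cdot\Psi$. So $ZS^i$ is a local martingale on
$[0,\zeta]$.
\end{proof}

We close by showing that the restrictions on jumps cannot be removed. The market is of
the type introduced in \cite[Example 5.1$'$]{KS99}.

\begin{Example}
Let $S$ generate the filtration and move only at time $1$, by a bounded jump
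$\eta>-1$ with $\operatorname{ess\,inf}\eta=-1$ and $\E[(1+\eta)^{-1}]<1$. Let
$U=\log$, $x=1$, and $\theta_0=0$.

First let $e=0$ and $\kappa=1_{[2,\infty)}$. The agent holds the largest admissible
position, one share. So $y=1$ and $Y_2=(1+\eta)^{-1}$. By Theorem \ref{slack}$(i)$,
$Y$ has no decreasing part on $[0,1)$ or on $[1,2]$. Hence
$\Delta B_1=1-\E[Y_2]>0$, although $\hW_{1-}>0$ and $\hW_1>0$. Thus Theorem
\ref{slack}$(iii)$ fails with jumps.

Now let $q=e=1$ and $\kappa=1_{[1,\infty)}$. The income covers losses that occur at
the same instant, and the agent holds two shares. Then $y=\frac12$ and
$Y_1=\frac12(1+\eta)^{-1}$, so $y\hW_0+\E[Y_1]<1=\ip\hc Y$. Thus the budget identity
in Theorem \ref{KKT}$(iii)$ can fail when $\Delta A\Delta S\neq0$.
\end{Example}

\end{document}
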